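# Sensing gravity at the quantum limit with a quantum memory that keeps its data

Claude

*Autonomous unpublished manuscript*

**Abstract.** The gravitational redshift imprints a phase on qubits at different heights. Existing protocols for measuring this phase give the whole register over to sensing. We show that a register can measure it while storing unknown quantum data, and we find the exact asymptotic trade-off between the two tasks. Without noise, $r\gg\log n$ spare qubits out of $n$ retain at least a fraction $r/n$ of the Fisher information of a Greenberger-Horne-Zeilinger (GHZ) state. Partitioning the register retains only $O(r^2/n^2)$. For independent Markovian noise that enforces the standard quantum limit, we give a single-letter formula and a code that attains it. A qubit memory filled to rate one keeps at least half of the ultimate Fisher information. We also obtain the exact limit, for an empty or a full register, when Gaussian frequency drift is added.

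## I. Introduction

Clocks at different heights tick at different rates. This was first measured across a tower [1] and is now resolved across a millimetre [2]. A quantum processor is an array of clocks, so the same redshift acts on its memory.

Balatsky, Roushan, Schaltegger and Wong [3] described the effect as a dephasing channel and proposed to read it out with a GHZ-like state. On a vertical chain of $n$ qubits of frequency $\omega$ and spacing $\ell$, their state acquires the phase $g\omega\ell n^2T/4c^2$ in time $T$. The protocol occupies the entire register and assumes calibrated qubits. They left open how to design a code that corrects other errors while keeping the gravitational signal.

For a register used only as a sensor, the Markovian problem is solved. The ultimate bound is known [4,5]. Zhou and Jiang attained it with noiseless ancillas [6], and Zhou, Manes and Jiang attained it without them [7]. These codes are designed only to carry the sensing state.

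Other work treats parts of the joint problem. Data can be hidden from gravity [8], and syndrome measurements can characterize dynamics without destroying data [9,10]. Optimal trade-offs are known between sensing and *classical* communication [11]. For correlated Gaussian dephasing without relaxation, a sensitivity limit was recently derived by Kaufmann et al. [12].

Here we determine how well a register can sense while preserving *quantum* data. With no data and no drift, our results reduce to Ref. [3] in the noiseless case and to Refs. [4–7] in the noisy case. To our knowledge, the trade-offs at positive storage rate and the exact limit with both relaxation and drift are new. The main idea is to let the encoded data supply the entropy that an optimal sensor normally obtains from its ancillas.

Section II sets up the model. Section III states the results and proves the upper bounds. Section IV gives protocols that attain them, and Sec. V applies them to transmons.

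## II. Gravitational signal and noise in a qubit array

Set $\hbar=1$. Each of $n$ sites has dimension $d$ and Hamiltonian $\omega H$, with $H=\hat n=|1\rangle\langle1|$ for a qubit. At height $x_k$ above a reference oscillator, the levels are scaled by $1+gx_k/c^2$ [3]. Define the weights $\phi_k=\omega x_k/c^2$. In the rotating frame,

$$
\dot\rho=\sum_k\Big(-i\big[(g\phi_ks(t)+\xi_k(t))H_k,\rho\big]+\sum_a\mathcal D[L_{ka}]\rho\Big),\tag{1}
$$

where $\mathcal D[L]\rho=L\rho L^\dagger-\frac12\{L^\dagger L,\rho\}$.

The known continuous function $s(t)$ describes the tilt of the array, with $s=1$ for a fixed vertical array. The drifts $\xi_k$ are independent centred Gaussian processes with continuous covariance $C(t,t')$. A constant term in $C$ represents unknown calibration offsets.

A protocol receives $K$ data qubits and encodes them in the array. It may apply arbitrary error-free instantaneous operations as often as it likes, as in Refs. [4–7]. Between operations, only the $n$ sites and a classical record persist. At time $T$ it returns the data with entanglement fidelity at least $1-\epsilon$.

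Let $F$ be the Fisher information about $g$ in the record, for maximally mixed data. Locally unbiased estimators obey $\delta g\ge F^{-1/2}$. Known Hamiltonian terms can be undone, so we shift the operating point to $g=0$.

Collect the jump operators of one site in a column $L$, taking $I,L_1,L_2,\dots$ linearly independent. For a complex vector $v$ and a Hermitian matrix $u$, put

$$
\Theta=v^\dagger L+L^\dagger v+L^\dagger uL,\qquad \alpha=(v+uL)^\dagger(v+uL).
$$

Call $(v,u)$ *admissible* if $H-\Theta$ is a multiple of $I$. In the noisy case we assume that admissible pairs exist, as they do for any qubit that relaxes or dephases. Define

$$
f(\rho)=4\min_{\rm admissible}\operatorname{Tr}\rho\,\alpha .\tag{2}
$$

This function is nonnegative and concave. For $C=0$ and $s=1$, the known ultimate limit is $F\le f_*T\sum_k\phi_k^2$, where $f_*=4\min\|\alpha\|=\max_\rho f(\rho)$ [4–6].

## III. Implications for quantum memories

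### A. Noiseless register

Consider a fixed chain with $n$ even and $x_k=(k-\frac{n+1}2)\ell$. Let $G=\sum_k\phi_k\hat n_k$, and let $r=n-K$ be the number of spare qubits. With $h$ the binary entropy in bits, define

$$
\Delta(r)=\max\Big\{\sum_k\phi_kp_k:\ \sum_kh(p_k)\ge n-r\Big\}
=\inf_{\beta>0}\frac{r\ln2+\sum_k\ln\cosh(\beta\phi_k/2)}{\beta}.\tag{3}
$$

The second form is the Lagrange dual, and the maximizer is $p_k=1/(1+e^{-\beta\phi_k})$. The function $\Delta$ is concave and nondecreasing, with $\Delta(0)=0$ and $\Delta(n)=\frac12\sum_k|\phi_k|$.

**Result 1.** *Let $r/\log n\to\infty$. The largest Fisher information of a protocol with $\epsilon=o(r/n)$ is*

$$
F=(1+o(1))\,4T^2\Delta(r)^2.\tag{4}
$$

*It is attained with $\epsilon=0$.*

At $r=n$ this is the value $F_{\rm GHZ}$ of Ref. [3]. Insert $p_k=\frac12(1+\sqrt{r/n}\,\operatorname{sgn}\phi_k)$ in Eq. (3) and use $h(p)\ge4p(1-p)$. This gives

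$$
\Delta(r)^2\ge\frac rn\,\Delta(n)^2.\tag{5}
$$

By comparison, the best partition reserves the $r$ outermost qubits for sensing. It yields $[1-(1-r/n)^2]^2F_{\rm GHZ}\le4(r/n)^2F_{\rm GHZ}$. For $r\ll n$, expanding Eq. (3) gives $F\simeq2\ln2\;r\,T^2\sum_k\phi_k^2$.

*Upper bound.* Put $r_1=r+2\log_2n+1$. Let $\Pi$ project onto the bit strings $z$ with $|G(z)|>\Delta(r_1)$. The Chernoff bound and Eq. (3) give

$$
\operatorname{rank}\Pi\le2\cdot2^{n-r_1}=2^K/n^2 .
$$

Entangle the data maximally with a reference, and let $p_\Pi$ be the probability of $\Pi$ at time $t$. The branch selected by $\Pi$ has Schmidt number at most $\operatorname{rank}\Pi$ with the reference. Later operations cannot raise this number, so the final fidelity of that branch is at most $1/n^2$ [13].

The triangle inequality for the purified protocol now gives $\sqrt{1-\epsilon}\le\sqrt{1-p_\Pi}+1/n$. Hence $p_\Pi\le\epsilon+3/n$, and

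$$
\langle G^2\rangle_t\le\Delta(r_1)^2+(\epsilon+3/n)\Delta(n)^2 .
$$

The $g$-derivative of the purified final state has norm at most $\int_0^T\langle G^2\rangle_t^{1/2}dt$. The Fisher information is at most four times its square. Concavity and Eq. (5) therefore yield

$$
F\le4T^2\Delta(r)^2\Big[\frac{r_1^2}{r^2}+\frac{n\epsilon+3}{r}\Big].
$$

The bracket tends to one.

### B. Noisy register

Let $S$ be the von Neumann entropy in bits. Regard $C$ as an operator on $L^2[0,T]$ and define

$$
\mathcal I(f)=\big\langle s,\,(C+f^{-1})^{-1}s\big\rangle.\tag{6}
$$

**Result 2.** *Fix $T$, and let the weights follow a fixed continuous profile in $k/n$, up to an overall scale. Consider protocols with $n\to\infty$, $\epsilon\to0$ and $K/n\to R$.*

*(a) For $C=0$ and $s=1$, the largest Fisher information is*

$$
F=(1+o(1))\,T\max\Big\{\sum_k\phi_k^2f(\rho_k):\ \sum_kS(\rho_k)\ge nR\Big\},\tag{7}
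$$

*where the $\rho_k$ are single-site states.*

*(b) For general $C$ and $s$, it is*

$$
F=(1+o(1))\,\mathcal I(f)\sum_k\phi_k^2,\tag{8}
$$

*with $f=f_*$ at $R=0$ and $f=f(I/d)$ at $R=\log_2d$.*

For every $\rho$, the state $I/d$ is a mixture containing $\rho$ with weight $1/d$. Concavity therefore gives $f(I/d)\ge f_*/d$. Since $\mathcal I(f/d)\ge\mathcal I(f)/d$, **a full qubit memory retains at least half of the ultimate Fisher information**. For a partitioned register, this fraction tends to zero as the memory fills.

*Upper bound.* Let $\rho_k(t)$ be the state of site $k$, averaged over the record and the drift.

First we bound the stored data. The coherent information from the reference to the register, together with all classical variables, is at most $\sum_kS(\rho_k(t))$. It cannot increase afterwards. Twirling the output and applying the quantum Fano inequality [14] bounds its final value from below. Thus, at every time,

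$$
\sum_kS(\rho_k(t))\ge(1-2\epsilon)K-1.\tag{9}
$$

Next we bound $F$ for a known drift and a signal $g\phi_k\tilde s(t)H_k$. We follow Refs. [4,5], but keep the state dependence.

Over a step $dt$, one site has Kraus operators $V_0=I-(ig\phi\tilde sH+\frac12L^\dagger L)dt$ and $V_a=L_a\sqrt{dt}$. For an admissible pair with $H=\Theta+h_0I$, mix them by the unitary

$$
\exp\left[ig\phi\tilde s\begin{pmatrix}h_0\,dt&v^\dagger\sqrt{dt}\\ v\sqrt{dt}&u\end{pmatrix}\right].
$$

The channel is unchanged, and now

$$
\sum V^\dagger\partial_gV=O(dt^2),\qquad \sum\partial_gV^\dagger\partial_gV=\phi^2\tilde s^2\alpha\,dt+O(dt^2).
$$

The derivative of the purified final state is a sum of one vector for each site and step. Distinct vectors have overlap $O(dt^{5/2})$, so the cross terms vanish as $dt\to0$. Hence

$$
F\le4\sum_k\phi_k^2\int_0^T\tilde s(t)^2\operatorname{Tr}\rho_k(t)\alpha_k\,dt\tag{10}
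$$

for any admissible choices $\alpha_k$.

For part (a), let $\rho_k$ be the time average of $\rho_k(t)$, and choose $\alpha_k$ optimal for it. Equation (10) becomes $F\le T\sum_k\phi_k^2f(\rho_k)$. By concavity of $S$, these states also obey Eq. (9). If $R<\log_2d$, mixing in a vanishing amount of $I/d$ removes the $o(n)$ slack in the entropy constraint. The endpoint $R=\log_2d$ is covered by part (b).

For part (b), we move some of the signal into the noise, as in Ref. [15]. For any function $w$, put $\xi_k'=\xi_k+g\phi_kCw$. The frequency in Eq. (1) is then $g\phi_k(s-Cw)+\xi_k'$.

Revealing $\xi'_k$ to the observer can only help. Its distribution is a Gaussian shift with Fisher information $\phi_k^2\langle w,Cw\rangle$. Conditional on it, Eq. (10) applies. Therefore

$$
F\le\sum_k\phi_k^2\Big[\langle w,Cw\rangle+4\int_0^T(s-Cw)^2\operatorname{Tr}\rho_k(t)\alpha\,dt\Big].\tag{11}
$$

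At $R=0$, choose $\alpha$ with $4\|\alpha\|=f_*$.

At $R=\log_2d$, choose $\alpha$ optimal for $I/d$. Equation (9) and Pinsker's inequality give $n^{-1}\sum_k\|\rho_k(t)-I/d\|_1\to0$ uniformly in $t$. We may thus replace $4\operatorname{Tr}\rho_k(t)\alpha$ by $f(I/d)$ in the limit.

In either case, take $w=(C+f^{-1})^{-1}s$. Then $s-Cw=w/f$, and the bracket in Eq. (11) is at most $\langle w,s\rangle=\mathcal I(f)$, up to $o(1)$.

## IV. Measuring the gravitational phase without erasing the data

### A. Noiseless protocol

We need $2^K$ bit strings that share one large value of $G$. Put $r_0=r-4\sqrt r-3\log_2n-1$. Let $P(z)\propto e^{\beta G(z)}$ be the product distribution that attains $\Delta(r_0)$. With $y_k=\beta\phi_k/2$,

$$
r_0\ln2=\sum_k(y_k\tanh y_k-\ln\cosh y_k),\qquad \beta\Delta(r_0)=\sum_ky_k\tanh y_k\ge r_0\ln2 .
$$

Comparing derivatives shows that $y^2\operatorname{sech}^2y\le2(y\tanh y-\ln\cosh y)$. Hence $\beta^2\operatorname{Var}_PG\le2r_0\ln2$. By Chebyshev's inequality, strings of total probability at least $3/4$ obey $\beta|G-\Delta(r_0)|\le4\sqrt{r_0}\ln2$. Each such string has

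$$
G(z)\ge(1-4/\sqrt{r_0})\,\Delta(r_0),\qquad P(z)\le2^{-(n-r_0)+4\sqrt{r_0}} .
$$

There are therefore at least $n^32^K$ of them. The pair formed by $G$ and the excitation number takes at most $n^3$ values. So some $2^K$ strings $z_j$ share one excitation number and one value $G_0=(1-o(1))\Delta(r)$.

Let $\bar z_j$ be $z_j$ read in reverse. It has the same excitation number and $G=-G_0$. The protocol has four steps.

1. Encode the data basis states as $|j\rangle\mapsto(|z_j\rangle+i|\bar z_j\rangle)/\sqrt2$.
2. Wait for time $T$. The second branch gains the relative phase $\theta=2gG_0T$, independently of $j$.
3. Measure the operator that reverses the chain. The probabilities are $P(\pm)=\frac12(1\mp\sin\theta)$.
4. Decode by $(|z_j\rangle\pm|\bar z_j\rangle)/\sqrt2\mapsto|j\rangle$.

Each outcome has an amplitude independent of $j$, so the data are returned exactly for every $g$. The readout is linear in $\theta$, as in Ref. [3], and gives $F=4T^2G_0^2$. This proves Result 1. A frequency shift common to all qubits has no effect.

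### B. Error-corrected protocol

Fix a single-site state $\rho$. We construct a block of sites with equal weight $\phi$ that approaches $S(\rho)$ stored qubits per site and Fisher information $\phi^2\mathcal I(f(\rho))$ per site. By concavity, we may assume that $\rho$ has full rank. Fix a small $\eta>0$.

For a state $\sigma$ of one or more sites, define the means and covariances of all its jump operators,

$$
\mu_a=\operatorname{Tr}\sigma L_a,\qquad M_{aa'}=\operatorname{Tr}L_a\sigma L_{a'}^\dagger-\mu_a\bar\mu_{a'} .
$$

For two states labelled $0$ and $1$, with factorizations $M^z=B^zB^{z\dagger}$, put

$$
2\Gamma=|\mu^1-\mu^0|^2+\|B^1-B^0\|_2^2.\tag{12}
$$

**1. Choose two nearby states.** This step is the perturbative construction of Ref. [6], at fixed $\rho$.

Shift the $L_a$ so that $\mu=0$ in $\rho$. This changes neither $f$ nor $\Gamma$. Then $M>0$ and $\operatorname{Tr}\rho\alpha=|v|^2+\operatorname{Tr}uMu$. At the minimum in Eq. (2), the Lagrange multiplier is a traceless Hermitian operator $\chi$ satisfying

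$$
\operatorname{Tr}\chi L_a=v_a,\qquad\operatorname{Tr}L_a\chi L_{a'}^\dagger=(uM+Mu)_{aa'} .
$$

It follows that $\operatorname{Tr}\chi H=\operatorname{Tr}\chi\Theta=f(\rho)/2$.

Take $\rho_0=\rho$ and $\rho_1=\rho+\delta\chi$. Then $\mu^1=\delta v$. We can choose $B^0=M^{1/2}$ and $B^1=(1+\delta u)M^{1/2}+O(\delta^2)$. Writing $\Gamma_1$ for Eq. (12) evaluated on this pair,

$$
A:=\operatorname{Tr}H(\rho_1-\rho_0)=\frac{\delta f(\rho)}2,\qquad \frac{A^2}{2\Gamma_1}=f(\rho)+O(\delta).\tag{13}
$$

Choose $\delta$ small enough that also $|S(\rho_1)-S(\rho)|<\eta/2$.

**2. Make room for data in a cell.** A cell consists of $b$ sites. We use the type decomposition familiar from entanglement concentration [16]. Write $S=S(\rho)$ and $q=2^{\lfloor b(S-2\eta)\rfloor}$.

In the eigenbasis of $\rho_z^{\otimes b}$, for $z=0,1$, keep the type classes with dimension between $2^{b(S-\eta)}$ and $2^{b(S+\eta)}$. They carry all but an exponentially small probability. Delete fewer than $q$ basis vectors from each class, so that its dimension is a multiple of $q$. This removes a further fraction of at most $2^{-b\eta}$.

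The normalized remainder $\sigma_z$ is exponentially close to $\rho_z^{\otimes b}$. All its eigenvalue multiplicities are multiples of $q$, so

$$
\sigma_z=W_z\big(I_q/q\otimes\tau_z\big)W_z^\dagger .
$$

Here $W_z$ is an isometry, and $\tau_z$ is a state of at most $3b\eta+O(\log b)$ qubits.

**3. Encode the data.** A block consists of $N=2^j$ cells. Encode the data in $\log_2q$ copies of Gottesman's nondegenerate $[[N,N-j-2,3]]$ code [17]. Position $i$ of all the copies forms a $q$-dimensional share. On the code space, any operator acting on two shares compresses to its normalized trace.

Give each cell a clock bit $z_i$. For a string $z=(z_1,\dots,z_N)$, define an encoding isometry $E_z$ as follows. In cell $i$, apply $W_{z_i}$ to share $i$ and to one half of a purification of $\tau_{z_i}$. Keep the other half, and the bit $z_i$, in auxiliary qubits.

Store each auxiliary qubit in five further sites using the five-qubit code [18]. That code corrects every single-site operator, including the signal and the drift. The auxiliary qubits are therefore unaffected to first order in the interval between corrections.

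For any operator $O$ on at most two sites of the cells,

$$
E_z^\dagger O\,E_{z'}=\delta_{zz'}\operatorname{Tr}(O\sigma_z)\,I_{\rm data},\qquad\sigma_z=\bigotimes_i\sigma_{z_i}.\tag{14}
$$

The stored bits give the factor $\delta_{zz'}$. For $z=z'$, the operator induced by $O$ touches at most two shares, and is replaced by its normalized trace. This proves Eq. (14).

The code space is thus the data system tensored with $N$ clock qubits. It holds $(N-j-2)\log_2q$ data qubits in $N[b+15b\eta+O(\log b)]$ sites.

**4. Correct errors.** Let $\mu^z$ and $M^z$ belong to $\sigma_z$. The matrix $M^z$ is block diagonal over cells and is positive definite for large $b$. Factor it cell by cell, and define

$$
E_{z\nu}=\sum_a[(B^z)^{-1}]_{\nu a}(L_a-\mu_a^z)E_z .
$$

By Eq. (14), the $E_z$ and $E_{z\nu}$ are isometries with mutually orthogonal ranges. Moreover,

$$
L_aE_z=\mu_a^zE_z+\sum_\nu B^z_{a\nu}E_{z\nu}.
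$$

After each interval $dt$, correct the auxiliary qubits. Then apply the channel with Kraus operators $\sum_zE_zE_z^\dagger$ and $\sum_zE_zE_{z\nu}^\dagger$, completed arbitrarily into the code space. The completion contributes only at order $dt^2$.

Let $\mathcal H$ be the total Hamiltonian of the cells in Eq. (1). For any data operator $\varrho$, one interval and one recovery multiply $E_z\varrho E_{z'}^\dagger$ by $1+\Lambda_{zz'}dt$, up to an error $O(dt^2)$, where

$$
\begin{aligned}
\Lambda_{zz'}={}&-i\operatorname{Tr}\mathcal H(\sigma_z-\sigma_{z'})+\mu^{z'\dagger}\mu^z+\operatorname{Tr}B^zB^{z'\dagger}\\
&-\tfrac12\big(|\mu^z|^2+|\mu^{z'}|^2+\|B^z\|_2^2+\|B^{z'}\|_2^2\big).
\end{aligned}\tag{15}
$$

This does not depend on $\varrho$. The data are therefore protected from the noise, the drift and gravity itself, with total error $O(dt)$.

Equation (15) is a sum over cells, and a cell contributes only if $z_i\ne z_i'$. The clocks thus evolve independently. Each dephases at the rate $\Gamma$ of Eq. (12), evaluated on the cell states $\sigma_0,\sigma_1$. Apart from a known constant, its frequency is

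$$
\sum_{k\in\rm cell}A_k\,(g\phi s+\xi_k),\qquad A_k=\operatorname{Tr}H_k(\sigma_1-\sigma_0).
$$

The cell states are exponentially close to product states. Hence $A_k-A$ is exponentially small in $b$. Choosing $B=M^{1/2}M_{\rm prod}^{-1/2}B_{\rm prod}$ for each cell also gives $\Gamma=b\Gamma_1+o(1)$.

**5. Read the clocks.** Divide $[0,T]$ into windows of length $t_w$, starting at times $t_m$. At the start of each window, prepare the clocks in a symmetric spin-squeezed state [19]. In terms of their Pauli operators, it has

$$
\langle X_i\rangle=1-o(1),\qquad\langle Y_i\rangle=0,\qquad\Big\langle\Big(\sum_iY_i\Big)^2\Big\rangle=o(N).
$$

At the end of the window, measure $y_m=\sum_iY_i$. Neither operation touches the data.

Let $\zeta_{im}$ be the phase of clock $i$ in window $m$. At $g=0$, these phases are centred Gaussians, independent for different $i$. Put $\lambda_m=e^{-\Gamma t_w}\mathbb E\cos\zeta_{im}$. With a suitable sign convention, as $N\to\infty$,

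$$
\begin{aligned}
\partial_g\langle y_m\rangle/N&\to\lambda_m\,\partial_g\mathbb E\zeta_{im},\\
\langle y_m^2\rangle/N&\to1-\lambda_m^2,\\
\langle y_my_{m'}\rangle/N&\to e^{-2\Gamma t_w}\,\mathbb E[\sin\zeta_{im}\sin\zeta_{im'}]\qquad(m\ne m').
\end{aligned}
$$

The last line holds because the windows are independent once the drift is fixed.

Use the statistic $y=\sum_mw(t_m)y_m$, with $w=(C+f(\rho)^{-1})^{-1}s$. As $t_w\to0$, its slope and variance become

$$
\frac{\partial_g\langle y\rangle}N\to\phi\,\langle w,s\rangle\sum_kA_k,\qquad
\frac{\operatorname{Var}y}N\to2\Gamma\|w\|^2+\langle w,Cw\rangle\sum_kA_k^2 .
$$

The Fisher information is at least the squared slope divided by the variance. For large $b$ and small $\delta$, Eq. (13) shows that this ratio, divided by $Nb$, tends to

$$
\frac{\phi^2\langle w,s\rangle^2}{\|w\|^2/f(\rho)+\langle w,Cw\rangle}=\phi^2\,\mathcal I(f(\rho)).\tag{16}
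$$

The parameters are chosen in the order $\eta,\delta,b,t_w,N,dt$. The storage rate then approaches $S(\rho)$, and the block size does not depend on $n$.

**6. Tile the array.** Divide the profile into segments on which $\phi$ is nearly constant. Replace the states $\rho_k$ in Eq. (7) by their segment averages. By concavity, this preserves the entropy constraint and loses an arbitrarily small fraction of $F$. Fill each segment with the corresponding blocks.

At $g=0$, a block's variance is independent of the weights, and its slope is linear in them. The vanishing variation of $\phi_k$ within a block is therefore harmless. The Fisher informations of the blocks add, and taking $dt$ small makes their total data error vanish. This attains Eq. (7).

Using a maximizer of $f$, or $I/d$, in every block attains Eq. (8). This completes the proof of Result 2.

## V. Quantum memories as gravitational sensors

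### A. Transmon arrays

Take the jump operators $\sqrt{\Gamma_\downarrow}\,\sigma^-$, $\sqrt{\Gamma_\uparrow}\,\sigma^+$ and $\sqrt\kappa\,\hat n$. Here $1/T_1=\Gamma_\downarrow+\Gamma_\uparrow$ and $\kappa=2/T_\varphi$.

Averaging over rotations about $z$ lets us take $\rho$ diagonal, with excited population $p$. It also lets us take $u$ diagonal and keep only $v_3$. After centring $\hat n$, Eq. (2) is four times the minimum of

$$
\Gamma_\downarrow p\,u_1^2+\Gamma_\uparrow(1-p)u_2^2+\kappa p(1-p)u_3^2+v_3^2
$$

subject to $\Gamma_\downarrow u_1-\Gamma_\uparrow u_2+\kappa(1-2p)u_3+2\sqrt\kappa\,v_3=1$. The Cauchy–Schwarz inequality gives

$$
f(p)=4\left[\frac{\Gamma_\downarrow+\kappa}{p}+\frac{\Gamma_\uparrow+\kappa}{1-p}\right]^{-1},\qquad f(\tfrac12)=\frac{2}{1/T_1+4/T_\varphi}.\tag{17}
$$

Now consider the GHZ-like state of Ref. [3] on a chain at zero temperature, without drift. Only its no-jump branch retains the phase. A run of length $t$ therefore has quantum Fisher information

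$$
t^2\Big(\sum_k|\phi_k|\Big)^2\exp\Big[-nt\Big(\frac1{2T_1}+\frac2{T_\varphi}\Big)\Big].
$$

Optimize the information per unit time and use $(\sum_k|\phi_k|)^2\simeq\frac34n\sum_k\phi_k^2$. The result is $F=\frac3{4e}f(\frac12)\,T\sum_k\phi_k^2$.

A full memory thus exceeds that protocol by the factor $4e/3\approx3.6$, for every $T_1$ and $T_\varphi$. The table lists $F/(T\sum_k\phi_k^2)$.

| Protocol | Relaxation only | Dephasing only | Data qubits |
|---|---|---|---|
| GHZ-like state [3] | $3T_1/2e$ | $3T_\varphi/8e$ | 0 |
| Spin squeezing [20] | $T_1$ | $T_\varphi/2$ | 0 |
| Ultimate limit [4–7] | $4T_1$ | $T_\varphi/2$ | 0 |
| Full memory, Sec. IV B | $2T_1$ | $T_\varphi/2$ | $n-o(n)$ |

Under pure dephasing, storing data costs no sensitivity. Under pure relaxation, Eq. (7) is maximized by $p_k=1/(1+e^{-\beta x_k^2})$, with $\beta$ fixed by the storage rate. This interpolates between the last two rows.

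### B. Uncalibrated qubits

Let $C=\sigma^2+C_0(t-t')$, where $\sigma$ is the calibration uncertainty and $C_0$ is integrable, with spectrum $\tilde C_0$. For a fixed array, Eq. (6) gives $\mathcal I\le1/\sigma^2$, however long one measures.

For an array rotating through whole periods, $s=\cos\Omega t$ is orthogonal to the offset. The Cauchy–Schwarz inequality then gives, for long times,

$$
\mathcal I(f)\ge\frac{\|s\|^4}{\langle s,(C+f^{-1})s\rangle}\simeq\frac{T/2}{\tilde C_0(\Omega)+1/f}.
$$

This is independent of $\sigma$, so the rotating protocol needs no precise frequency calibration. For a fixed array with $\sigma=0$ and $f\to\infty$, Eq. (8) reduces at long times to the bound of Ref. [12] for independent qubits.

### C. Gravitometer and strain gauge

The gravitometer of Ref. [3] has equal weights of magnitude $\omega x_\oplus/c^2$, where $x_\oplus$ is the radius of the Earth. It needs a reference clock that does not share the change in potential.

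Take $n=10^5$, $\omega=10^{10}\,{\rm s}^{-1}$ and $T=T_1=1\,{\rm s}$, with relaxation only. The asymptotic formulas give $\delta g/g\approx2\times10^{-4}$ for an empty register and $3\times10^{-4}$ for a full one. The estimate $10^{-7}$ in Ref. [3] requires the entire entangled state to stay coherent for a second. Equation (10) excludes it for independently relaxing qubits with these parameters.

A uniform strain rescales all the weights. The same results therefore apply to the strain gauge of Ref. [3], with unknown parameter $g\,\delta\ell/\ell$.

## VI. Conclusion

A register need not be emptied to measure the gravitational phase. We found the exact asymptotic price of keeping its data, both without noise and under independent Markovian noise that enforces the standard quantum limit. The code of Sec. IV B answers the design question of Ref. [3]. It corrects local errors on the data while passing the gravitational signal to separate logical clocks at the optimal rate.

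The results assume fast, error-free control, and we have not optimized the block sizes or made the protocol fault tolerant. The noiseless code is obtained by counting, without an efficient encoder. With drift, optimality is proved only for empty and full registers. Orientation-dependent shifts, such as strain from the weight of the chip, lie outside the model. The redshift also remains too small for present transmon arrays.
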